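\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\gS}{\mathfrak S}
\newcommand{\gX}{\mathfrak X}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Iso}{Iso}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Inverse resonance problem for Jacobi operators on the line with finite gap background}
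\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\no We study Jacobi operators on $\Z$ that agree near each end with an operator from the isospectral torus of a finite gap set. This class contains the finitely supported perturbations of the free operator and of periodic operators. We give necessary and sufficient conditions, in terms of position alone, for finitely many points to be the bound states and resonances of such an operator. We then find all operators with these bound states and resonances. They are arranged in levels labelled by a parameter that fills an explicit interval, and we count the operators on each level.
\end{abstract}

\section{Introduction}

The subject of this paper is the Jacobi operator
$$
(Jf)_n=a_{n-1}f_{n-1}+a_nf_{n+1}+b_nf_n,\qquad a_n>0,\quad b_n\in\R,
$$
on $\ell^2(\Z)$ with a finite gap background. Fix $g\ge0$ and real numbers $e_0<\dots<e_{2g+1}$, called the edges. Put
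$$
E=\bigcup_{j=0}^g[e_{2j},e_{2j+1}],\qquad R(\la)=\prod_{i=0}^{2g+1}(\la-e_i).
$$
The gaps are $\gamma_j=(e_{2j-1},e_{2j})$, $0\le j\le g+1$, where $e_{-1}=-\infty$ and $e_{2g+2}=\infty$. Let $\cT$ be the isospectral torus, that is, the set of reflectionless Jacobi operators on $\Z$ with spectrum $E$. We write $J\in\gX$ if there are $J^\pm\in\cT$ such that
\begin{equation}
a_n=a_n^\pm,\quad b_n=b_n^\pm\qquad\text{for all large }\pm n.
\end{equation}
For $E=[-2,2]$ this means that $a_n-1$ and $b_n$ are finitely supported.

Let $\La$ be the compact Riemann surface of $y^2=R(\la)$. On the physical sheet $\La_+\cong\overline\C\setminus E$ we have $y/\la^{g+1}\to1$ at infinity. The points over $\infty$ are $\infty_+\in\La_+$ and $\infty_-$, and $\La_0=\La\setminus\{\infty_\pm\}$. For $p=(\la,y)$ put $\wt p=(\la,-y)$ and $\bar p=(\bar\la,\bar y)$, and for a function $u$ put $\wt u(p)=u(\wt p)$. A meromorphic function is \emph{real} if $u(\bar p)=\overline{u(p)}$. A divisor is real if it is invariant under $p\mapsto\bar p$. Let $\Gamma_j\subset\La_0$ be the set of points over $\overline\gamma_j$. It is a circle for $1\le j\le g$. We identify the edges with the branch points and denote their sum by $\cB$.

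We write $(u)$ for the divisor of $u$, $[u]$ for its restriction to $\La_0$, and $\sim$ for linear equivalence. If $f,\varphi$ are independent solutions of $Jf=\la f$ with meromorphic entries, we define
\begin{gather*}
\{f,\varphi\}=a_n(f_n\varphi_{n+1}-f_{n+1}\varphi_n),\qquad [f]=\min([f_n],[f_{n+1}]),\\
\langle f,\varphi\rangle=[\{f,\varphi\}]-[f]-[\varphi]\ge0.
\end{gather*}
None of these depends on $n$. The divisor $\langle f,\varphi\rangle$ does not change when $f$ or $\varphi$ is multiplied by a meromorphic function.

An operator $J\in\gX$ has Jost solutions $f^\pm$. They are real meromorphic on $\La$, and square summable at $\pm\infty$ on $\La_+$ (see Section 2). The resolvent has the kernel $G_{nl}=f^-_nf^+_l/\{f^-,f^+\}$, $n\le l$. Put
\begin{equation}
\cD=\langle f^-,f^+\rangle,\qquad \cS=\langle\wt f^-,f^+\rangle,
\end{equation}
where $\cS$ is defined for $J\notin\cT$. The multiplicity $\cD(p)$ is the highest order of a pole of the functions $G_{nl}$ at $p$. The points of $\cD$ are the \emph{states} of $J$: bound states on $\La_+$, virtual states at the edges, and resonances on the second sheet. Resonances over the gaps are called antibound states. The divisor $\cS$ represents the zeros of the reflection coefficient.

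We obtain three results:

\no{\it i) a description of all possible divisors $\cD$, which involves only the position of their points;

\no ii) a parametrization and a count of all operators with a given $\cD$;

\no iii) a test for $J^+=J^-$ in terms of $\cD$, and a sharp a priori estimate of the coefficients in this case.}

\medskip
Let $\cD\ge0$ be a real divisor on $\La_0$, and put
$$
\Phi(\la)=\pm\prod_p(\la-\la(p))^{\cD(p)},
$$
with the sign that makes $\Phi$ positive just to the left of $e_{2g+1}$. The \emph{nodes} of $\cD$ are its bound states (its points on $\La_+$ over the gaps) and the edges that do not belong to $\cD$. A \emph{cell} is an open interval between two neighbouring nodes in the same closed gap. A cell is \emph{odd} if its ends are two bound states or two edges, and \emph{even} otherwise.

\medskip
\no{\bf Definition W.} {\it The class $\cW$ consists of the real divisors $\cD\ge0$ on $\La_0$ with the following properties.

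\no i) No point of $\cD$ lies over the interior of $E$. The points of $\cD$ on $\La_+$ lie over the gaps. These points, and the edges contained in $\cD$, are simple.

\no ii) $\cD$ has even degree on each of the circles $\Gamma_1,\dots,\Gamma_g$.

\no iii) $\Phi$ takes a negative value on every odd cell.}

\begin{theorem}\label{T1}
A divisor is the divisor of states of some $J\in\gX$ if and only if it belongs to $\cW$.
\end{theorem}

\no{\bf Remark.} 1) By i) and ii), $\Phi>0$ in the interior of $E$. At a point $x\in\gamma_j$ with $\Phi(x)\ne0$, the sign of $\Phi$ is the parity of the number of states over the closed segment from $x$ to a finite end of $\gamma_j$. So iii) depends only on the order of the real states. Non-real resonances, taken in conjugate pairs, may have any positions and multiplicities.

\no 2) Let $E=[-2,2]$, $\la=z+1/z$, and let $\La_+$ be the unit disc. The theorem then reads as follows. The zeros of a real polynomial $D$ with $D(0)=1$ are the states of a finitely supported perturbation of the free operator if and only if
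\begin{itemize}
\item the zeros with $|z|\le1$ are real and simple, and
\item between any two neighbouring zeros of the same sign in $(-1,1)$ there is a point $x$ with $D(x)D(1/x)<0$.
\end{itemize}

For $\cD\in\cW$ we introduce
\begin{equation}\label{tstar}
H=-\frac{\Phi}{R},\qquad t_*=\min\Big\{\min_EH,\ \min_{I\ {\rm odd}}\max_IH\Big\},\qquad \Psi_t=\Phi+tR.
\end{equation}
Here $I$ runs over the odd cells, if there are any. On $E$ the function $H$ has values in $(0,\infty]$, and at the ends of a cell it tends to $0$ or $-\infty$. Hence the extrema are attained and $0<t_*<\infty$. Note that $\Psi_t\equiv0$ only for $(\cD,t)=(\cB,1)$.

\medskip
\no{\bf Definition S.} {\it For $\Psi_t\not\equiv0$, the class $\gS(\cD,t)$ consists of the real divisors $\cS\ge0$ on $\La_0$ with the following properties.

\no i) $\cS+\wt\cS=[\Psi_t]$.

\no ii) The number of points of $\cS$ on $\La_+$ over a cell, counted with multiplicity, is odd for an odd cell and even for an even cell.}

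\medskip
We say that $J\in\gX$ is in \emph{standard position} if $a_n=a_n^-$ and $b_n=b_n^-$ for $n\le0$. This can be arranged by a translation. With the normalization $f_0^-=1$, define $A$, the reflection coefficient $r$, and $h$ by
\begin{equation}\label{rh}
f^+=A(\wt f^-+rf^-),\qquad h=G_{00}-G^-_{00},
\end{equation}
where $G^-$ is the resolvent kernel of $J^-$. For a real function $u\not\equiv0$, let $\ve_j(u)=\pm1$ be its sign on $\La_+$ at the points of $\gamma_j$ close to the left end of this gap (the right end if $j=0$).

\begin{proposition}\label{P}
Let $J\in\gX$ be in standard position. Then $\cD\in\cW$, and there is $t\in(0,t_*]$ such that
\begin{equation}\label{rr}
r\wt r=1-\frac tH=\frac{\Psi_t}{\Phi}.
\end{equation}
We have $(\cD,t)=(\cB,1)$ if and only if $J\in\cT$. In all other cases $\cS\in\gS(\cD,t)$. The number $t$ and the signs $\ve_j(h)$ are the same for all translates of $J$ in standard position.
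\end{proposition}

Thus $t/H=1-|r|^2$ is the transmission probability on $E$. Let $K=K(\cD)$ be the set of $j\in\{0,\dots,g+1\}$ for which $\overline\gamma_j$ contains no node, and put $\sigma=(\ve_j(h))_{j\in K}$. The \emph{iso-resonance set} $\Iso(\cD)$ consists of all $J\in\gX$ with the divisor of states $\cD$, taken up to translation. Its subset with a given value of $t$ is denoted by $\Iso_t(\cD)$.

\begin{theorem}\label{T2}
i) The mapping $J\mapsto(\cD,t,\cS,\sigma)$ is a bijection from the set $\gX\setminus\cT$, taken up to translation, onto the set of all quadruples with
$$
\cD\in\cW,\quad 0<t\le t_*,\quad(\cD,t)\ne(\cB,1),\quad\cS\in\gS(\cD,t),\quad\sigma\in\{\pm1\}^K.
$$
ii) Let $\cD\in\cW$. Then $\Iso_t(\cD)\neq\emptyset$ exactly for $0<t\le t_*$. For such $t$ and $(\cD,t)\ne(\cB,1)$,
\begin{equation}\label{count}
\#\Iso_t(\cD)=2^{\#K}\prod_{x\in Z}(\kappa_x+1)\prod_{I}\frac12\Big(\delta_I+\prod_{x\in I}(\kappa_x+1)\Big)\le2^{\deg\Psi_t}.
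\end{equation}
Here $x$ runs over the zeros of $\Psi_t$, with multiplicities $\kappa_x$, and $I$ runs over the cells. The set $Z$ consists of the zeros with $\Im x>0$ and the real zeros outside $E$ and outside the cells. We put $\delta_I=0$ if $I$ contains a zero of odd multiplicity. Otherwise $\delta_I=1$ for an even cell and $\delta_I=-1$ for an odd cell.
\end{theorem}

Finitely supported perturbations of a single operator from $\cT$ can be recognized from the states.

\begin{theorem}\label{T3}
Let $J\in\gX$ have the divisor of states $\cD$. Then $J^+=J^-$ if and only if there is a meromorphic function $\Delta$ with
\begin{equation}\label{abel}
[\Delta]=\cD-\cB,\qquad\Delta(\infty_+)=1.
\end{equation}
In this case
\begin{equation}\label{est}
\prod_{n\in\Z}\Big(\frac{a_n}{a_n^-}\Big)^2\le\min\Big\{\min_E|\Delta|^2,\ \min_{I\ {\rm odd}}\max_I\Delta\wt\Delta\Big\}.
\end{equation}
On $\Iso(\cD)$ the left side takes every positive value allowed by this inequality.
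\end{theorem}

\no{\bf Remark.} 1) The states never determine the operator: each iso-resonance set is uncountable.

\no 2) The proof of Theorem \ref{T2} is constructive. The left background and $r$ are found from a divisor. The Weyl function is then given by \eqref{weyl}, and its continued fraction gives the remaining coefficients.

\no 3) For $E=[-2,2]$ condition \eqref{abel} always holds, with $\Delta=D(z)/(1-z^2)$. For $g\ge1$ the backgrounds $J^\pm$ are recovered together with $J$. We do not give a test in terms of $\cD$ alone for a background fixed in advance.

\medskip
The closest earlier work is Korotyaev's paper \cite{K2}, which treats $E=[-2,2]$. There $\cD$ and $\cS$ are the nonzero roots of two polynomials $w$ and $s$. For $\deg w\ge3$ it is shown that the perturbation is parametrized by $s$ and the bound states, or by $w$ and a sequence of signs. This corresponds to the case $g=0$ of Theorem \ref{T2}~i). We borrow from \cite{K1}, \cite{K2} the idea of splitting the zeros of $\Psi_t$ between the two sheets; see also Zworski \cite{Z}.

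However, $w=D/\prod a_n$ contains a constant that its zeros do not determine. The conditions imposed on $w$ in \cite{K2} depend on this constant, and the iso-resonance set of \cite{K2} lies in a single level $\Iso_t(\cD)$. To our knowledge Theorem \ref{T1}, Theorem \ref{T2}~ii) and the estimate \eqref{est} are new even for $g=0$.

For a periodic background on $\Z$, Iantchenko and Korotyaev \cite{IK1} found the necessary conditions i), ii) of Definition W. In \cite{IK2} they solved the inverse problem with two functions as data: the inverse transmission coefficient and a Jost function. Bledsoe \cite{B} proved uniqueness and stability from the zeros and poles of the reflection coefficient for the free background. Inverse scattering on finite gap backgrounds is developed in \cite{VY}, \cite{EMT1}, \cite{EMT2}.

More is known on the half-lattice, where the states do determine a finitely supported perturbation; see \cite{BNW}, \cite{DS}, \cite{KL}. Kozhan \cite{Ko} characterized the possible states there for every finite gap set. His conditions extend the interlacing of bound and antibound states studied by Simon \cite{S1}. Theorem \ref{T1} is the two-sided counterpart of Kozhan's theorem.

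\section{Proof of the main theorems}

Let $\T$ be the set of divisors $\mu=\mu_1+\dots+\mu_g$ with $\mu_j\in\Gamma_j$, and put $P_\mu=\prod_j(\la-\la(\mu_j))$. For $g=0$ we have $\T=\{0\}$ and $P_0=1$. We use the following description of $\cT$; see \cite[Chapters 8, 9]{Te} and \cite[Sections 2, 3]{EMT1}.

\begin{lemma}\label{Lbg}
There is a bijection $\mu\mapsto J^\mu$ from $\T$ onto $\cT$. Each $J^\mu$ is quasi-periodic, and hence is determined by its coefficients on any half-line. Moving the origin to the site $n$ turns $J^\mu$ into $J^{\mu(n)}$ for some $\mu(n)\in\T$. The equation $J^\mu\psi=\la\psi$ has a real meromorphic solution with $\psi_0=1$ and
\begin{equation}\label{BA}
(\psi_n)=\mu(n)-\mu+n(\infty_+-\infty_-),\qquad\{\psi,\wt\psi\}=\frac yP,\qquad P=P_\mu.
\end{equation}
On $\La_+$, away from the poles, $\psi$ is square summable at $+\infty$ and $\wt\psi$ is square summable at $-\infty$.
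\end{lemma}

By \eqref{BA}, the divisor $X=[\psi]+\mu$ satisfies $X\ge0$ and $\cB-X-\wt X=\langle\psi,\wt\psi\rangle\ge0$. This forces $X=0$, so
\begin{equation}\label{psi}
[\psi]=-\mu,\qquad\langle\psi,\wt\psi\rangle=\cB.
\end{equation}
Over the interior of $E$ we have $\wt u=\bar u$ for every real function $u$. On the upper rim of the $j$-th band, both $y/i$ and $P$ have the sign $(-1)^{g-j}$. Hence $y/P\in i\R_+$ on the upper rim.

Let $J\in\gX$ and $J^\pm=J^{\mu^\pm}$, with the corresponding solutions $\psi^\pm$. The Jost solutions are defined by $f_n^+=\psi_n^+$ for large $n$ and $f^-_n=\wt\psi_n^-$ for large $-n$. By \eqref{psi},
\begin{equation}\label{jost}
[f^+]=-\mu^+,\qquad[f^-]=-\wt\mu^-,\qquad\langle f^+,\wt f^+\rangle=\cB.
\end{equation}

Suppose that a bounded Jacobi operator has a real meromorphic solution $f$ that is square summable at $+\infty$ on $\La_+$. Then the Weyl function $m_n$ of its restriction to $[n+1,\infty)$ satisfies
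\begin{equation}\label{mn}
m_n=-\frac{f_{n+1}}{a_nf_n},\qquad m_n-\wt m_n=\frac{\{f,\wt f\}}{a_n^2f_n\wt f_n}.
\end{equation}
Recall that $\Im m_n>0$ for $\Im\la>0$ on $\La_+$, that $m_n=-1/\la+O(\la^{-2})$ at $\infty_+$, and that $m_n$ determines this restriction.

The next formulas serve for both the direct and the inverse problem. Take $\mu\in\T$ and a real function $r$, and let $G^\mu$ be the resolvent kernel of $J^\mu$. For $n,l\in\{0,1\}$ put
\begin{equation}\label{fM}
f_n=\psi_n+r\wt\psi_n,\qquad h=-\frac{Pr}y,\qquad M_{nl}=G^\mu_{nl}+h\wt\psi_n\wt\psi_l.
\end{equation}
We compute Wronskians at $n=0$ with $a_0=a_0^\mu$. Then
\begin{equation}\label{wr}
\{\wt\psi,f\}=-\frac yP,\qquad\{\psi,f\}=\frac{ry}P,\qquad\{f,\wt f\}=(1-r\wt r)\frac yP,
\end{equation}
and $M_{nl}=\wt\psi_nf_l/\{\wt\psi,f\}$ for $n\le l$. Put $\cX=\cB-\mu-[f]$. By \eqref{psi} and \eqref{wr}, whenever the Wronskians are not identically zero,
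\begin{equation}\label{div}
\begin{gathered}
\langle\wt\psi,f\rangle=\cX,\qquad\langle\psi,f\rangle=[r]+\cX+\mu-\wt\mu,\\
\langle f,\wt f\rangle=[1-r\wt r]+\cX+\wt\cX-\cB.
\end{gathered}
\end{equation}

We say that $h$ obeys the \emph{sign rule} at a node if the following holds on $\La_+$.
\begin{itemize}
\item At a bound state: $h>0$ just to the left of it and $h<0$ just to the right of it.
\item At an edge: near it in the gap, $h>0$ if the edge is the left end of the gap, and $h<0$ if it is the right end.
\end{itemize}

\begin{lemma}\label{Lsign}
Let $\cD$ satisfy i), ii) of Definition W, let $t>0$, and let $\cS\ge0$ satisfy i) of Definition S. Suppose that $r\wt r=\Psi_t/\Phi$ and
\begin{equation}\label{hdiv}
[h]=\cS-\cD-\cB+2\wt\mu,\qquad\text{that is,}\qquad[r]=\cS-\cD+\wt\mu-\mu.
\end{equation}
i) Let the sign rule hold at one end of a cell. Then it holds at the other end if and only if $\cS$ satisfies ii) of Definition S on this cell.

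\no ii) Let the edge $p$ be a node. The sign rule at $p$ is equivalent to $(-1)^{\mu(p)}r(p)=-1$. It holds if $M_{00}$ and $M_{11}$ are regular at $p$.
\end{lemma}

\begin{proof}
At a bound state $\Psi_t=tR>0$, and at an edge that is a node $\Psi_t=\Phi>0$. So $\cS$ has no points over the nodes. In particular, $h$ has odd order at each bound state and changes sign there.

i) The rule prescribes opposite signs near the two ends of an odd cell and equal signs near the ends of an even cell. By \eqref{hdiv}, inside a cell $h$ changes sign exactly at the points of $\cS$ of odd multiplicity.

ii) We have $r(p)^2=1$. By \eqref{psi} we can choose $n\in\{0,1\}$ with $\ord_p\psi_n=-\mu(p)$. The local parameter $y$ changes sign under $p\mapsto\wt p$, so $\wt\psi_n/\psi_n\to(-1)^{\mu(p)}$ at $p$. The function $G^\mu_{nn}=-P\psi_n\wt\psi_n/y$ has a pole at $p$ and increases along the gap. It therefore tends to $-\infty$ if $p$ is the left end, and to $+\infty$ if $p$ is the right end. Both claims now follow from
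$$
h\wt\psi_n^2=r\frac{\wt\psi_n}{\psi_n}G^\mu_{nn},\qquad M_{nn}=\Big(1+r\frac{\wt\psi_n}{\psi_n}\Big)G^\mu_{nn}.\qedhere
$$
\end{proof}

\no{\bf Proof of Proposition \ref{P}.} Let $\mu=\mu^-$. Since $J$ is in standard position, $f^-_n=\wt\psi_n$ for $n\le1$. Thus $f=f^+/A$ and $h$ are given by \eqref{fM}, and $G_{nl}=M_{nl}$ for $n,l\in\{0,1\}$. The divisor $\cD$ is real. Its points on $\La_+$ are poles of the resolvent of a self-adjoint operator, so they are simple and lie over the gaps.

From \eqref{jost} and \eqref{div} we get $\cX=\cD$ and $[1-r\wt r]=2\cB-\cD-\wt\cD=[R/\Phi]$. The function $r\wt r$ is rational in $\la$, so \eqref{rr} holds with a real constant $t\ne0$. On the upper rim of $E$, \eqref{mn} and \eqref{wr} give
$$
2i\Im m_0=\frac{1-|r|^2}{a_0^2|f_0|^2}\cdot\frac yP.
$$
Hence $|r|\le1$, that is, $0\le-tR/\Phi\le1$ on $E$. It follows that $\Phi$ has no zeros in the interior of $E$, has at most simple zeros at the edges, and has the same sign on all bands. This proves i), ii) of Definition W and $0<t\le\min_EH$.

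If $r\equiv0$, then $m_0$ is the Weyl function of $J^-$, and so $J=J^-$. Conversely, $r\equiv0$ for $J\in\cT$. By \eqref{rr} this is the case $(\cD,t)=(\cB,1)$. Then there are no nodes and $H=1$, so $\cB\in\cW$ and $t_*=1$.

Let $r\not\equiv0$. Then \eqref{div} gives \eqref{hdiv}, and \eqref{rr} gives $\cS+\wt\cS=[\Psi_t]$. We check the sign rule. At an edge that is a node, $G_{00}$ and $G_{11}$ are regular, so Lemma \ref{Lsign}~ii) applies. At a bound state $p$ over $\la_0$, choose $n\in\{0,1\}$ with $\ord_p\wt\psi_n=-\wt\mu(p)$. Then $h\wt\psi_n^2=G_{nn}-G^\mu_{nn}$ has a pole at $p$, while $G^\mu_{nn}$ is regular there. By the spectral theorem $h\wt\psi_n^2=c/(\la_0-\la)+O(1)$ with $c>0$, which is the sign rule.

Now Lemma \ref{Lsign}~i) shows that $\cS\in\gS(\cD,t)$. In particular, each odd cell contains a zero of $\Psi_t$. At this zero $H=t$ and $\Phi<0$. Thus $\cD\in\cW$ and $t\le t_*$.

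Finally, moving the origin to a site $n<0$ acts by
\begin{equation}\label{shift}
r\mapsto r\wt\psi_n/\psi_n,\qquad h\mapsto h\wt\psi_n^2.
\end{equation}
This changes neither $r\wt r$ nor the signs of $h$. \qed

\medskip
The next lemma shows when a perturbation ends on the right. It is a form of Kozhan's description of the Weyl functions of finite range perturbations \cite{Ko}. We include a short proof.

\begin{lemma}\label{Lstrip}
Let a bounded Jacobi operator $J$ have a real meromorphic solution $f$ that is square summable at $+\infty$ on $\La_+$ and satisfies $\langle f,\wt f\rangle=\cB$. Then $J$ agrees with an operator from $\cT$ for large $n$.
\end{lemma}

\begin{proof}
Put $\nu_n=[f_n]-[f]\ge0$ and $d_n=\deg\nu_n$. By \eqref{mn},
$$
[m_n]=\nu_{n+1}-\nu_n,\qquad[m_n-\wt m_n]=\cB-\nu_n-\wt\nu_n.
$$
Hence $m_n-\wt m_n=y/Q_n$, where $Q_n$ is a polynomial of degree $d_n$ whose zeros are the projections of the points of $\nu_n$. On the upper rim of $E$ we have $y/Q_n=2i\Im m_n$. So $Q_n$ is real and has opposite signs on neighbouring bands, and it vanishes in each of $\overline\gamma_1,\dots,\overline\gamma_g$. Thus $d_n\ge g$, and $d_n=g$ implies $\nu_n\in\T$.

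Let $l_n$ be the order of $m_n$ at $\infty_-$. Since $m_n$ has order $1$ at $\infty_+$, we have $d_{n+1}=d_n-1-l_n$. Also, $l_n$ is the order of $\wt m_n=m_n-y/Q_n$ at $\infty_+$. If $d_n>g$, then $l_n\ge0$ and $d_{n+1}<d_n$. If $d_n=g$, then $l_n=-1$ and $d_{n+1}=g$. So for some $n$ both $\nu=\nu_n$ and $\nu_{n+1}$ lie in $\T$, and
$$
(m_n)=\nu_{n+1}-\nu+\infty_+-\infty_-.
$$
By \eqref{BA}, the Weyl function of $J^\nu$ on $[1,\infty)$ has the divisor $\nu(1)-\nu+\infty_+-\infty_-$. Then $\nu_{n+1}\sim\nu(1)$, and $\nu_{n+1}=\nu(1)$ by Lemma \ref{Ljac} below. The two Weyl functions have the same divisor and the same leading term at $\infty_+$, so they coincide.
\end{proof}

\no{\bf Proof of Theorem \ref{T2}.} i) By Proposition \ref{P} the mapping takes values in the stated set. Fix a quadruple $(\cD,t,\cS,\sigma)$ from this set and put $\cA=\cS-\cD-\cB$. Since $t\le\min_EH$, we have $\Psi_t\ge0$ on $E$. So $\Psi_t$ has an even number of zeros in each bounded closed gap. Hence $\cS$, and with it $\cA$, has even degree on $\Gamma_1,\dots,\Gamma_g$, and Theorem \ref{Ta1} applies to $\cA$.

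For a real $h$ satisfying \eqref{hdiv}, the sign on the whole gap $\gamma_j$ of $\La_+$ is determined by $\cA$ and $\ve_j(h)$. If $j\notin K$, then by Lemma \ref{Lsign}~i) exactly one value $\ve_j$ gives the sign rule at all nodes in $\overline\gamma_j$. If $j\in K$, put $\ve_j=\sigma_j$. The quadruple thus determines a vector $\ve\in\{\pm1\}^{g+2}$.

\emph{Uniqueness.} Let $J_1,J_2$ be operators in standard position with this quadruple. The functions $h_1,h_2$ obey the sign rule, so both have the signs $\ve$. By Theorem \ref{Ta1} their orders at $\infty_+$ have the same parity. By \eqref{shift} and \eqref{BA}, moving the origin one step to the left raises this order by $2$. We may therefore assume that the orders are equal. Theorem \ref{Ta1} then gives $J_1^-=J_2^-$ and $h_1=Ch_2$ with $C>0$, and \eqref{rr} gives $C=1$. The two operators have the same left half and the same Weyl function $m_0$. Hence $J_1=J_2$.

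\emph{Existence. Step 1: the reflection coefficient.} By Theorem \ref{Ta1} there are $\mu\in\T$ and a real function $h$ that satisfies \eqref{hdiv}, has the signs $\ve$, and has order at least $4$ at $\infty_+$. Put $r=-yh/P$. Comparing divisors gives $r\wt r=C\Psi_t/\Phi$ with a constant $C$. On $E$ we have $r\wt r=|r|^2$ and $\Psi_t/\Phi\ge0$, so $C>0$. We rescale $h$ by a positive factor to get $C=1$. Then \eqref{rr} holds, $|r|\le1$ on $E$, and the sign rule holds at all nodes. Define $f$ and $M$ by \eqref{fM}, and put
\begin{equation}\label{weyl}
m=-\frac{f_1}{a_0f_0}=-\frac{\psi_1+r\wt\psi_1}{a_0(1+r)},\qquad a_0=a_0^\mu.
\end{equation}
At $\infty_+$ we have $r=O(\la^{-3})$ and $\wt\psi_1=O(\la)$. Hence $m=-1/\la+O(\la^{-2})$ there.

\emph{Step 2: positivity.} For $\xi\in\R^2\setminus\{0\}$ put $\chi=\xi_0\wt\psi_0+\xi_1\wt\psi_1$, and consider on $\La_+$ the function
$$
F=\sum_{n,l=0}^1M_{nl}\xi_n\xi_l=\sum_{n,l=0}^1G^\mu_{nl}\xi_n\xi_l+h\chi^2.
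$$
It equals $-|\xi|^2/\la+O(\la^{-2})$ at infinity. By \eqref{psi} and \eqref{hdiv}, $[h\chi^2]\ge\cS-\cD-\cB$. At an edge contained in $\cD$ the polynomial $\Psi_t$ vanishes, so $\cS\ge\cD$ at all edges. Thus $F$ is continuous up to the interior of the bands and is $O(|\la-e_i|^{-1/2})$ at the edges. Its only poles on $\La_+$ are simple poles at the bound states $\la_i$. By the sign rule their principal parts are $c_i/(\la_i-\la)$ with $c_i\ge0$. On the upper rim $-P/y=i\rho$ with $\rho>0$, and
$$
\Im F=\rho\big(|\chi|^2+\Re(r\chi^2)\big)\ge0.
$$
The Cauchy formula gives
$$
F(\la)=\frac1\pi\int_E\frac{\Im F(x+i0)}{x-\la}\,dx+\sum_i\frac{c_i}{\la_i-\la}.
$$
Since $F\not\equiv0$, we get $\Im F>0$ for $\Im\la>0$. So the symmetric matrix $M$ has a positive definite imaginary part there, and the same is true of $-M^{-1}$.

Put $W=\{\wt\psi,f\}$. Then $M_{00}=f_0/W$ and $\det M=-f_1/(a_0W)$, so $(M^{-1})_{11}=1/m$. Hence $\Im m>0$ for $\Im\la>0$. Together with the behaviour at $\infty_+$, this shows that $m$ is the Stieltjes transform of a compactly supported probability measure. By \eqref{wr} and \eqref{rr} we have $m\ne\wt m$. So $m$ is not rational in $\la$, and the support is infinite.

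Thus $m$ is the Weyl function of a bounded Jacobi matrix with coefficients $(a_n,b_n)_{n\ge1}$. For $n\le0$ we take the coefficients of $J^\mu$. This defines an operator $J$ on $\Z$. The pair $(f_0,f_1)$ extends to a real meromorphic solution $f$ of $Jf=\la f$, which is square summable at $+\infty$ on $\La_+$.

\emph{Step 3: the right end.} We claim that
\begin{equation}\label{fdiv}
[f]=\cB-\mu-\cD.
\end{equation}
We regard $f,\psi,\wt\psi$ as vectors with the components $n=0,1$. Suppose first that $p\in\La_0$ is not an edge. By \eqref{psi}, the leading coefficients of $\psi$ and $\wt\psi$ at $p$ are linearly independent. By \eqref{hdiv},
$$
[f](p)=\min\{0,\cS(p)-\cD(p)\}-\mu(p).
$$
The polynomials $\Phi$ and $\Psi_t$ have no common zeros other than edges. Hence $\cS(p)\cD(p)=0$, and \eqref{fdiv} holds at $p$.

Suppose next that $p$ is an edge, and put $\epsilon=(-1)^{\mu(p)}$. The function $r$ is regular at $p$, because $\cS(p)\ge\cD(p)$. Write $y^{\mu(p)}\psi=v+yv'+O(y^2)$. The vectors $v,v'$ are linearly independent, since $\langle\psi,\wt\psi\rangle(p)=1$. We have
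$$
y^{\mu(p)}f=(1+\epsilon r)v+y(1-\epsilon r)v'+O(y^2).
$$
If $\cD(p)=1$, then $H(p)$ is finite and $r(p)^2\ne1$, so the right side has order $0$. If $\cD(p)=0$, then $\epsilon r(p)=-1$ by Lemma \ref{Lsign}~ii), so the right side has order exactly $1$. This proves \eqref{fdiv}.

Thus $\cX=\cD$, and \eqref{div} and \eqref{rr} give $\langle f,\wt f\rangle=\cB$. By Lemma \ref{Lstrip}, $J\in\gX$. The operator $J$ is in standard position and has the reflection coefficient $r\not\equiv0$. By \eqref{div}, \eqref{hdiv}, \eqref{rr} and the choice of signs, its quadruple is $(\cD,t,\cS,\sigma)$.

ii) By Proposition \ref{P}, only the values $0<t\le t_*$ occur, and $\Iso_1(\cB)$ is the set $\cT$ up to translation. In the other cases part i) gives $\#\Iso_t(\cD)=2^{\#K}\#\gS(\cD,t)$. Theorem \ref{Ta2} shows that this number is positive and gives the equality in \eqref{count}. For the inequality, note that $\kappa+1\le2^\kappa$. Moreover, each gap with $j\in K$ has an edge that is a zero of $\Psi_t$, and the edges do not enter the products. \qed

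\medskip
\no{\bf Proof of Theorem \ref{T1}.} Necessity is part of Proposition \ref{P}. Sufficiency follows from Theorem \ref{T2}~ii), since $t_*>0$ for $\cD\in\cW$. \qed

\medskip
\no{\bf Proof of Theorem \ref{T3}.} Put $J$ in standard position. By \eqref{rh} and \eqref{BA}, $A=-P_{\mu^-}\{f^-,f^+\}/y$. Then \eqref{jost} gives
$$
[A]=\cD-\cB+\mu^--\mu^+.
$$
As $p\to\infty_+$, we have $\la f^+_{n+1}/f^+_n\to a_n$, $\la\psi^+_{n+1}/\psi^+_n\to a_n^+$ and $a_0f_1^-/\la\to1$. Hence
$$
A(\infty_+)=f_0^+(\infty_+)=\prod_{n\ge0}\frac{a_n^+}{a_n}\in(0,\infty).
$$
If $\mu^+=\mu^-$, then $\Delta=A/A(\infty_+)$ satisfies \eqref{abel}. Conversely, if $\Delta$ exists, then $(A/\Delta)=\mu^--\mu^+$, and $\mu^+=\mu^-$ by Lemma \ref{Ljac}.

In this case $\{f^+,\wt f^+\}=y/P$, so \eqref{wr} and \eqref{rr} give $A\wt A=H/t$. Therefore
$$
\Delta\wt\Delta=cH,\qquad\prod_{n\in\Z}(a_n/a_n^-)^2=A(\infty_+)^{-2}=ct.
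$$
The first identity shows that the constant $c>0$ depends only on $\cD$. The right side of \eqref{est} equals $ct_*$. By Theorem \ref{T2}~ii), $t$ takes exactly the values in $(0,t_*]$ on $\Iso(\cD)$. \qed

\section{Properties of the divisors $\cD$ and $\cS$}

This section contains the algebraic facts used above. Their proofs do not rely on Section 2. The first is the classical real form of Jacobi inversion; compare \cite[Section 5.12]{S2}. Recall that a function with a real divisor is a constant multiple of a real function.

\begin{lemma}\label{Ljac}
A real divisor $\mathcal C$ on $\La$ of degree $g$, with odd degree on each of $\Gamma_1,\dots,\Gamma_g$, is equivalent to exactly one $\nu\in\T$.
\end{lemma}

\begin{proof}
By the Riemann--Roch theorem, the space of functions $u$ with $(u)+\mathcal C\ge0$ is nonzero. It is invariant under $u\mapsto\overline{u(\bar p)}$, so it contains a real $u\not\equiv0$. A real function changes sign an even number of times on a circle $\Gamma_j$. So the divisor $(u)+\mathcal C\ge0$ has a point on each of the $g$ circles. Its degree is $g$, and hence it lies in $\T$.

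Now let $(u)=\nu'-\nu$ with $\nu,\nu'\in\T$. The function $uP_\nu$ has no poles on $\La_0$, so it equals $q_1(\la)+q_2(\la)y$ with polynomials $q_1,q_2$. Its poles at $\infty_\pm$ have order $g$, so $q_2=0$ and $u$ is rational in $\la$. A pole of $u$ would then give $p+\wt p\le\nu$ for some $p$, which is impossible. Thus $u$ is constant.
\end{proof}

The next theorem shows that the signs of $h$ select the background.

\begin{theorem}\label{Ta1}
Let $\cA$ be a real divisor on $\La_0$ with even degree on $\Gamma_1,\dots,\Gamma_g$. Let $\alpha$ be the degree of its part on $\La_+$ over $\gamma_0\cup\gamma_{g+1}$, and let $k\in\Z$. Consider the pairs $(\nu,h)$, where $\nu\in\T$ and $h$ is a real function, taken up to a positive factor, with
$$
[h]=\cA+2\nu,\qquad\ord_{\infty_+}h=k.
$$
Then $(\nu,h)\mapsto(\ve_j(h))_{j=0}^{g+1}$ is a bijection from these pairs onto the set of $\ve\in\{\pm1\}^{g+2}$ with $\ve_0\ve_{g+1}=(-1)^{k+\alpha}$.
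\end{theorem}

\begin{proof}
Following the sign of $h$ on $\La_+$ from $e_{2g+1}$ through $\infty_+$ to $e_0$ gives the stated relation. The target set has $2^{g+1}$ elements. We show that there are $2^{g+1}$ pairs and that the mapping is injective.

Let $\nu_0=e_1+e_3+\dots+e_{2g-1}\in\T$. The classes of real divisors of degree $0$ with even degree on $\Gamma_1,\dots,\Gamma_g$ form a subgroup $\mathbb G$ of the Jacobian of $\La$. By Lemma \ref{Ljac}, $\nu\mapsto\nu-\nu_0$ is a continuous bijection from $\T$ onto $\mathbb G$. Hence $\mathbb G$ is a compact connected subgroup of dimension $g$, that is, a torus. Each of its elements therefore has exactly $2^g$ halves.

Choose $k'$ so that $\cA'=\cA+k\infty_++k'\infty_-$ has degree $-2g$. A function $h$ exists for a given $\nu$ if and only if
$$
2(\nu-\nu_0)\sim-\cA'-2\nu_0.
$$
The class of the right side lies in $\mathbb G$, so there are $2^g$ solutions $\nu$. Each gives two pairs $(\nu,\pm h)$.

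Let $(\nu_1,h_1)$ and $(\nu_2,h_2)$ have the same signs. Then $(h_1/h_2)=2(\nu_1-\nu_2)$, so $h_1/h_2\ge0$ on every gap of $\La_+$. By Lemma \ref{Ljac} there are $\nu\in\T$ and a real function $u$ with $(u)=\nu_1-\nu_2-\nu+\nu_0$. Then
$$
2\nu\sim2\nu_0\sim g(\infty_++\infty_-)\sim\nu+\wt\nu,
$$
and Lemma \ref{Ljac} gives $\nu=\wt\nu$. So $\nu$ consists of edges. Let $L$ be the set of $j$ for which $\nu$ contains $e_{2j}$. Comparing divisors, we obtain
$$
\frac{h_1}{h_2}=Cu^2\prod_{j\in L}\frac{\la-e_{2j}}{\la-e_{2j-1}},\qquad C\in\R\setminus\{0\}.
$$
The product is positive on $\gamma_0$ and negative on $\gamma_j$ for $j\in L$. Hence $C>0$ and $L=\emptyset$. Thus $\nu=\nu_0$ and $\nu_1\sim\nu_2$. It follows that $\nu_1=\nu_2$ and that $h_1/h_2$ is a positive constant.
\end{proof}

It remains to count the divisors $\cS$.

\begin{theorem}\label{Ta2}
Let $\cD\in\cW$, $0<t\le t_*$ and $\Psi_t\not\equiv0$. Then, in the notation of Theorem \ref{T2},
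$$
\#\gS(\cD,t)=\prod_{x\in Z}(\kappa_x+1)\prod_I\frac12\Big(\delta_I+\prod_{x\in I}(\kappa_x+1)\Big)\ge1.
$$
\end{theorem}

\begin{proof}
Since $\Psi_t\ge0$ on $E$, a zero $x$ in the interior of $E$ has even multiplicity. The two points over $x$ are conjugate, so each enters $\cS$ with multiplicity $\kappa_x/2$. An edge $x$ enters with multiplicity $\kappa_x$. So there is no choice over $E$.

Over a zero $x$ in the upper half-plane or in a gap, we choose the multiplicity $i_x\in\{0,\dots,\kappa_x\}$ of $\cS$ on $\La_+$. These numbers determine $\cS$. The only restriction on them is the parity of $\sum_{x\in I}i_x$ for each cell $I$. The number of choices on $I$ with an even sum, minus the number with an odd sum, is
$$
\prod_{x\in I}\ \sum_{i=0}^{\kappa_x}(-1)^i.
$$
This equals $1$ if all $\kappa_x$, $x\in I$, are even, and $0$ otherwise. The formula follows.

A factor vanishes only for an odd cell without zeros of $\Psi_t$. On an odd cell $I$ we have $H<t$ near the ends and $\max_IH\ge t$. So $\Psi_t=R(t-H)$ has a zero in $I$.
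\end{proof}

\no{\bf Example 1.} Let $E=[-2,2]$, and suppose that only $a_1,b_1,b_2$ are perturbed. A direct computation gives
$$
D=(1-b_1z)(1-b_2z)-a_1^2z^2.
$$
The states stay fixed along the curves on which $b_1+b_2$ and $b_1b_2-a_1^2$ are constant.

For $a_1=3/4$ and $b_1=b_2=5/4$ we get $D=(1-2z)(1-z/2)$. Here a bound state and an antibound state lie over the same point $\la=5/2$, as Definition W permits. So the exclusion of such pairs, stated in Theorem 1.1~iii) of the arXiv version of \cite{IK2}, does not hold in general on the whole lattice.

\medskip
\no{\bf Example 2.} Let $E=[-2,2]$ and $\cD=0$. Then $t=\prod a_n^2$ and $t_*=1/4$. Formula \eqref{count} gives two operators for each $t<1/4$ and one for $t=1/4$. If only $a_1,a_2$ are perturbed, then $D=1+(1-a_1^2-a_2^2)z^2$. Hence, up to translation, the operators with no states at all are exactly those with $a_1^2+a_2^2=1$ and all other coefficients unperturbed.

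\medskip
\no{\bf Example 3.} Let $E$ be arbitrary and $\cD=\cB$. There are no nodes, and $\Psi_t=(t-1)R$. For every $t\in(0,1)$ there are exactly $2^{g+2}$ operators, up to translation, with the same states as the operators from $\cT$. By Theorem \ref{T3}, each is a finitely supported perturbation of an operator from $\cT$.

\medskip
\no{\bf Example 4.} Let $E=[-2,2]$, and let $\cD$ consist of $d\ge3$ distinct antibound states. There are no cells, and $K=\emptyset$. For small $t$ the polynomial $\Psi_t$ has degree $d$ and has $d$ simple zeros in the gaps. Thus $\#\Iso_t(\cD)=2^d$, and the bound in \eqref{count} is attained.

\begin{thebibliography}{EMT2}
\footnotesize

\bibitem[B]{B} M. Bledsoe, Stability of the inverse resonance problem for Jacobi operators, Integral Equations Operator Theory 74 (2012); arXiv:1205.5321.

\bibitem[BNW]{BNW} B. M. Brown, S. Naboko, R. Weikard, The inverse resonance problem for Jacobi operators, Bull. London Math. Soc. 37 (2005), 727--737.

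\bibitem[DS]{DS} D. Damanik, B. Simon, Jost functions and Jost solutions for Jacobi matrices, II. Decay and analyticity, Int. Math. Res. Not. 2006, Art. ID 19396.

\bibitem[EMT1]{EMT1} I. Egorova, J. Michor, G. Teschl, Scattering theory for Jacobi operators with quasi-periodic background, Comm. Math. Phys. 264 (2006), 811--842; arXiv:math/0506119.

\bibitem[EMT2]{EMT2} I. Egorova, J. Michor, G. Teschl, Scattering theory for Jacobi operators with steplike quasi-periodic background, Inverse Problems 23 (2007), 905--918.

\bibitem[IK1]{IK1} A. Iantchenko, E. Korotyaev, Periodic Jacobi operator with finitely supported perturbations, arXiv:1006.1538.

\bibitem[IK2]{IK2} A. Iantchenko, E. Korotyaev, Periodic Jacobi operator with finitely supported perturbations: the inverse resonance problem, J. Differential Equations 252 (2012); arXiv:1105.3397.

\bibitem[K1]{K1} E. Korotyaev, Inverse resonance scattering on the real line, Inverse Problems 21 (2005), 325--341.

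\bibitem[K2]{K2} E. Korotyaev, Inverse resonance scattering for Jacobi operators, Russ. J. Math. Phys. 18 (2011), 427--439; arXiv:0808.2805.

\bibitem[KL]{KL} E. Korotyaev, E. Leonova, Inverse problems for Jacobi operators with finitely supported perturbations, arXiv:2206.06242.

\bibitem[Ko]{Ko} R. Kozhan, Finite range perturbations of finite gap Jacobi and CMV operators, Adv. Math. 301 (2016); arXiv:1410.7272.

\bibitem[S1]{S1} B. Simon, Resonances in one dimension and Fredholm determinants, J. Funct. Anal. 178 (2000), 396--420.

\bibitem[S2]{S2} B. Simon, Szeg\H o's Theorem and Its Descendants, Princeton University Press, 2011.

\bibitem[Te]{Te} G. Teschl, Jacobi Operators and Completely Integrable Nonlinear Lattices, Math. Surveys and Monographs 72, AMS, 2000.

\bibitem[VY]{VY} A. Volberg, P. Yuditskii, On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals or a Cantor set of positive length, Comm. Math. Phys. 226 (2002), 567--605.

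\bibitem[Z]{Z} M. Zworski, A remark on isopolar potentials, SIAM J. Math. Anal. 32 (2001), 1324--1326.

\end{thebibliography}
\end{document}
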